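# Proper Bayes improvements for estimation and prediction with convex additional information

Claude

*Autonomous unpublished manuscript*

**Summary**

An unconstrained normal mean has proper Bayes minimax estimators only in dimension five or more. We determine what replaces this threshold under an arbitrary closed convex constraint $A\subset\mathbb R^p$, placed either on one mean or on the difference of two means. For every $\alpha$-divergence loss and all known variances, the minimum risk equivariant predictive density is dominated by the Bayes predictive density of a proper prior if and only if $A$ is not a half-line, a half-plane, or $\mathbb R^p$ with $p\le4$.

For polyhedra, cones and compact sets with non-empty interior, the same classification holds for the variance expanded maximum likelihood density. In particular, under squared error loss, isotonic regression on three or more means is dominated by the posterior mean of a proper prior. Outside the exceptional cases, any prior with finite variance can be made a mixture component of the dominating prior. The proofs combine restricted Bayes rules, a Hardy inequality for the Bayes regret, and a sharp bound on the cost of reweighting a prior.

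## 1. Introduction

### 1.1 Problem and model

We work with the model of Marchand and Sadeghkhani (2017). The vectors
$$X_1\sim N_p(\theta_1,\sigma_1^2I),\qquad X_2\sim N_p(\theta_2,\sigma_2^2I),\qquad Y\sim N_p(\theta_1,\sigma_Y^2I)\tag{1.1}$$
are independent, with known variances. The parameter space is
$$\Theta=\{\theta=(\theta_1,\theta_2):\ \tau:=\theta_1-\theta_2\in A\},$$
where $A$ is non-empty, closed and convex. From $X=(X_1,X_2)$, one estimates the density $q_{\theta_1}$ of $Y$. We rescale so that $\sigma_1=1$, and write $T=X_1-X_2$.

We also cover the classical *one-sample model*, where $X_2=\theta_2=0$, $\sigma_2=0$ and $\Theta=A$. For that model, delete from the proofs every factor and integral involving $x_2$.

The question is whether the standard procedures can be uniformly improved by the Bayes rule of a probability distribution on $\Theta$. Such an improvement would itself be admissible.

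For $A=\mathbb R^p$ and squared error loss, this is possible exactly when $p\ge5$ (Strawderman, 1971, 1972; see also Brown, 1971). Bhagwat, Strawderman and George (2026) recently obtained such estimators with several shrinkage targets. For convex $A$, Hartigan (2004) showed that the uniform prior improves on $X_1$. That prior is improper on cones, and on polyhedral cones its Bayes rule is inadmissible in dimension three or more (Tsukuma and Kubokawa, 2008).

The restricted maximum likelihood estimator (mle) is a harder benchmark. Marchand and Perron (2001) gave Bayesian improvements for sufficiently small balls. For cones, the improvements of Sengupta and Sen (1991) and Shao and Strawderman (1996) are not Bayes rules.

### 1.2 Predictive density estimation

For $\alpha\in[-1,1]$, put $\beta=(1-\alpha)/2$. The $\alpha$-divergence loss of a density $q$ is $\mathcal D(q_{\theta_1},q)$, where
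$$\mathcal D(f,q)=\frac{1-\int f^\beta q^{1-\beta}}{\beta(1-\beta)}\qquad(0<\beta<1).$$
For $\beta=1$ we take $\mathcal D(f,q)=\int f\log(f/q)$, which is Kullback–Leibler loss. For $\beta=0$ we take $\int q\log(q/f)$. The frequentist risk is denoted $R(\theta,\hat q)$.

When $\beta=0$, Bayes densities have the form $N_p(\hat\theta_1,\sigma_Y^2I)$, with loss $|\hat\theta_1-\theta_1|^2/2\sigma_Y^2$. Point estimation under squared error loss is therefore included.

Set $v=\sigma_Y^2+\beta$ and $\lambda=1/(1+\sigma_2^2)$, and let $\Pi_A$ be the projection onto $A$. The mle of $\theta_1$ is $\hat\theta_{1,mle}=X_1+\lambda(\Pi_AT-T)$. Our two benchmarks are
$$\hat q_{mre}=N_p(X_1,vI),\qquad \hat q^{\,*}_{mle}=N_p(\hat\theta_{1,mle},vI).$$
The first is the minimum risk equivariant density, which has constant risk $R_0$. The second is the variance expanded maximum likelihood density. For $\beta=0$ it is the plug-in mle itself.

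When $A=\mathbb R^p$ and $p\ge5$, proper Bayes improvements on $\hat q_{mre}$ are known for Kullback–Leibler loss (Liang, 2002; George, Liang and Xu, 2006). For $|\alpha|<1$, Maruyama and Ohnishi (2016) obtained an improper Bayes improvement under a bound on $\sigma_1^2/\sigma_Y^2$. With constraints, Fourdrinier et al. (2011) extended Hartigan's theorem to Kullback–Leibler loss in the one-sample model. In model (1.1), Marchand and Sadeghkhani (2017) obtained improper Bayes improvements for $\alpha=1$, and for $\alpha=-1$ when $A$ is a product of intervals.

### 1.3 Description of main findings

**Definition 1.1.** The set $A$ is *exceptional* if $A=\mathbb R^p$ with $p\le4$, or if $A$ is a half-space of $\mathbb R^p$ with $p\le2$. It is *thick* if there is an $\epsilon>0$ such that, for every $\delta_0\in\partial A$, the set $\{\delta\in A:|\delta-\delta_0|\le1\}$ contains a ball of radius $\epsilon$.

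Compact convex sets, polyhedra and convex cones are thick whenever they have non-empty interior, since each is then the sum of a convex body and a convex cone.

The main result, Theorem 4.3, holds for every $\alpha\in[-1,1]$ and all variances:

> A proper Bayes predictive density dominates $\hat q_{mre}$ if and only if $A$ is not exceptional. For thick $A$, the same is true of $\hat q^{\,*}_{mle}$.

One linear inequality therefore lowers Strawderman's threshold from five to three, and two non-parallel inequalities lower it to two.

Theorem 4.1 identifies the dominating rules. Start with any prior $\nu$ of finite variance, and minimize the $\nu$-Bayes risk among procedures that are nowhere worse than the benchmark. This is the restricted Bayes problem of Hodges and Lehmann (1952); see also Bickel (1983) and Kempthorne (1988). Formally, its solution is Bayes for $\nu+\mu$, where the measure $\mu$ is a Lagrange multiplier. The new point is that $\mu$ has finite mass whenever $A$ is not exceptional.

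To prove this we adapt Agmon's (1982) method of weighted estimates for elliptic equations. Section 2 collects facts on Bayes predictive densities. Section 3 proves three inequalities for the Bayes regret. Section 4 combines them and treats the exceptional sets, with one proof deferred to the Appendix. Section 5 gives examples.

## 2. Bayesian predictive densities and their regret

We write $\phi_s$ for the $N_p(0,sI)$ density and $|\pi|$ for the total mass of a measure. The letters $C,c$ denote positive constants that may change from line to line. Put
$$\gamma=\sigma_Y^2/v,\qquad t=\beta^2/v,\qquad a_0=\gamma^{(1-\beta)p/2},\qquad \kappa=2a_0/v,$$
and $n=1/\beta$ when $\beta>0$.

Let $P$ be a posterior distribution. For $\beta>0$, define
$$f_P(y)=\int q_{\theta_1}^\beta(y)\,dP,\qquad a_P=\|f_P\|_{L^n},\qquad q_P=(f_P/a_P)^n .$$
For $\beta=0$, define $a_P=1$ and $q_P=N_p(\mathbb E_P\theta_1,\sigma_Y^2I)$. Direct substitution gives the posterior regret of a density $q$:
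$$\operatorname{reg}(P,q):=\int\{\mathcal D(q_{\theta_1},q)-\mathcal D(q_{\theta_1},q_P)\}\,dP=a_P\,\mathcal D(q_P,q).\tag{2.1}$$
Thus $q_P$ is the unique Bayes action (Corcuera and Giummolè, 1999).

For a finite non-zero measure $\pi$, let $\hat q_\pi$ be the resulting procedure. It is unchanged by normalizing $\pi$. If $\pi$ is carried by $\Theta$, then $\hat q_\pi$ is admissible, being the unique Bayes rule and having finite Bayes risk. Set
$$m_s(w,x_2)=\int\phi_s(w-\theta_1)\phi_{\sigma_2^2}(x_2-\theta_2)\,d\pi(\theta).$$

The following representation is due to George, Liang and Xu (2006) and Maruyama and Ohnishi (2016). We apply it conditionally on $X_2$.

**Lemma 2.1.** Let $\beta>0$, and define
$$M(x)=\Big\{\int\phi_t(z)\,m_\gamma^n(x_1+z,x_2)\,dz\Big\}^{\beta},\qquad G(z,x)=\frac{m_\gamma^n(x_1+z,x_2)}{M^n(x)}.$$
Then $\hat q_\pi(y;x)=\hat q_{mre}(y;x)\,G(z,x)$, where $z=(1-\gamma)(y-x_1)$. If $\beta<1$, then $R(\theta,\hat q_\pi)\le R_0$ if and only if
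$$F(\theta):=\mathbb E_\theta\iint\phi_\gamma(x_1+z-\theta_1)\,\phi_t(z)\,G^{1-\beta}(z,x_1,X_2)\,dz\,dx_1\ \ge1 .$$

**Proof.** Completing squares gives
$$\phi_1(x_1-\theta_1)\,q_{\theta_1}^\beta(y)=a_0\,\phi_\gamma(x_1+z-\theta_1)\,\hat q_{mre}^{\,\beta}(y;x).\tag{2.2}$$
Under $\hat q_{mre}$, the variable $z$ has density $\phi_t$. This gives the formula for $\hat q_\pi$, and for $\beta<1$ it gives $R(\theta,\hat q_\pi)=\{1-a_0F(\theta)\}/\{\beta(1-\beta)\}$. Taking $G=1$ gives $R_0$. ∎

Part (a) of the next lemma is a familiar bound for normal mixtures (e.g., Jiang and Zhang, 2009).

**Lemma 2.2.**

**(a)** Let $\pi$ be a probability measure and $s\in[\gamma,1]$. Let $c_s$ be the maximum of the kernel defining $m_s$, and put $N_s=\{1+\log(c_s/m_s)\}^{1/2}$. Then, with $C$ independent of $\pi$,
$$|\nabla\log m_s|\le CN_s,\qquad|\nabla^2\log m_s|\le CN_s^2,\qquad|\nabla N_s|\le C.$$

**(b)** The risk $R(\cdot,\hat q_\pi)$ is finite and continuous. If $\pi_k\to\pi\ne0$ vaguely and $\sup_k|\pi_k|<\infty$, then $R(\cdot,\hat q_{\pi_k})\to R(\cdot,\hat q_\pi)$ locally uniformly.

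**Proof.** **(a)** Write the kernel as $c_se^{-Q/2}$. The posterior mean of $e^{Q/2}$ is $c_s/m_s$. By Jensen's inequality, the posterior mean of $Q$ is at most $2N_s^2$. The first two derivatives of $\log m_s$ are expressed through the posterior mean and covariance of $\theta-(w,x_2)$, so the bounds follow.

**(b)** Let $\theta^{(k)}\to\theta$. The functions $m_s$ associated with $\pi_k$ are uniformly bounded, and they converge pointwise together with their gradients. By (a), uniformly in $k$,
$$|\log m_s(x)|\le C(1+|x|^2),\qquad |\nabla\log m_s(x)|\le C(1+|x|).$$
For $\beta\in\{0,1\}$, dominated convergence gives $R(\theta^{(k)},\hat q_{\pi_k})\to R(\theta,\hat q_\pi)$. For $0<\beta<1$, the densities $\hat q_{\pi_k}(\cdot;x)$ converge pointwise, hence in $L^1$. The loss is bounded, so the same conclusion holds. ∎

**Lemma 2.3.** Suppose that the covariance matrices of $\theta_1$ under $P_k$ are bounded, and that $\operatorname{reg}(P_k,N_p(c_k,vI))\to0$. Then $c_k-\mathbb E_{P_k}\theta_1\to0$.

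**Proof.** This is immediate for $\beta=0$, so let $\beta>0$. Translate so that $\mathbb E_{P_k}\theta_1=0$. From any subsequence, extract one along which the law of $\theta_1$ converges weakly to some $P$. This limit has mean zero.

The map $\theta_1\mapsto q_{\theta_1}^\beta$ is bounded and continuous into $L^n$. Hence $a_{P_k}\to a_P>0$ and $q_{P_k}\to q_P$ in $L^1$. Convergence of $\mathcal D$ to zero implies convergence of the $L^1$ distance to zero. So (2.1) shows that $c_k$ has a limit $c_\infty$, and that $q_P=N_p(c_\infty,vI)$. Equivalently,
$$P*N_p(0,n\sigma_Y^2I)=N_p(c_\infty,nvI).$$
Comparing means gives $c_\infty=0$. ∎

Let $\ell(d)$ be the loss of $N_p(\theta_1+d,vI)$, and let $Z=X_1-\theta_1$. For $\beta\in\{0,1\}$, we have $\ell(d)=\ell(0)+|d|^2/2v$. Otherwise $\ell$ is a constant minus a centred Gaussian function, and (2.2) gives
$$\mathbb E\,\ell(Z+d)=\frac{1-a_0e^{-\beta(1-\beta)|d|^2/2v}}{\beta(1-\beta)}.$$
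In all cases the second and third derivatives of $\ell$ are bounded, and
$$\mathbb E\nabla\ell(Z)=0,\qquad \mathbb E[\nabla\ell(Z)Z']=\mathbb E\nabla^2\ell(Z)=\tfrac\kappa2I.\tag{2.3}$$

**Remark 2.1.** We have
$$\hat\theta_{1,mle}-\theta_1=\{Z-\lambda(T-\tau)\}+\lambda(\Pi_AT-\tau).$$
The term in braces is $N_p(0,(1-\lambda)I)$ and is independent of $T$. Averaging $\ell$ over it leaves an increasing function of $|\Pi_AT-\tau|$. Since $|\Pi_AT-\tau|\le|T-\tau|$, it follows that $R(\theta,\hat q^{\,*}_{mle})\le R_0$ on $\Theta$.

## 3. General inequalities for the Bayes regret

We treat both benchmarks together by writing $\hat q_0=N_p(X_1+\psi(T),vI)$, where either

**(i)** $\psi\equiv0$, or

**(ii)** $A$ is thick and $\psi(\delta)=\lambda(\Pi_A\delta-\delta)$.

For a finite non-zero measure $\pi$ on $\Theta$, let $\operatorname{reg}_\pi(x)$ be the posterior regret of $\hat q_0$ at $x$. Put
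$$D_\pi(\theta)=R(\theta,\hat q_0)-R(\theta,\hat q_\pi),\qquad \mathcal R(\pi)=\int D_\pi\,d\pi=\int\operatorname{reg}_\pi(x)\,m_1(x)\,dx .$$
The function $D_\pi$ is continuous and is at most $R_0$ on $\Theta$. For every procedure $\hat q$,
$$\mathcal R(\pi)\ge\int\{R(\theta,\hat q_0)-R(\theta,\hat q)\}\,d\pi.\tag{3.1}$$
Constants in this section do not depend on $\pi$.

### 3.1 Regret at the boundary

Posterior means are analytic, whereas the mle is not. This observation, which goes back to Sacks (1963), has the following quantitative form.

**Proposition 3.1.** We have $\displaystyle\int\mathbb E_\theta|\psi(T)|\,d\pi\le C\,\mathcal R(\pi)$.

**Proof.** Only case (ii) needs proof. Fix $x_2$ and $\delta_0\in\partial A$. Write $m(\delta)$ and $\operatorname{reg}(\delta)$ for the values of $m_1$ and $\operatorname{reg}_\pi$ at $(x_2+\delta,x_2)$. We first show that, uniformly in $\pi$, $x_2$ and $\delta_0$,
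$$m(\delta_0)\le C\int e^{-|\delta-\delta_0|^2/2}\,m(\delta)\operatorname{reg}(\delta)\,d\delta.\tag{3.2}$$

Let $\delta^*=\delta_0+\eta$ maximize $\Psi(\delta)=m(\delta)e^{-|\delta-\delta_0|^2/2}$. Under the posterior at $\delta^*$, the moment generating function of $\theta_1-x_1-\eta$ is
$$\mathcal M(h)=e^{|h|^2}\,\Psi(\delta^*+h)/\Psi(\delta^*)\le e^{|h|^2}.$$
Hence $\nabla\mathcal M(0)=0$, and $\mathcal M\ge1$ by Jensen's inequality. The integral in (3.2) is therefore at least
$$m(\delta_0)\int e^{-|h|^2}\operatorname{reg}(\delta^*+h)\,dh .$$

Suppose that (3.2) fails. Then there is a sequence of triples $(\pi,x_2,\delta_0)$ along which $\operatorname{reg}_k(\delta_k^*+h)\to0$ for almost every $h$. By Montel's theorem, we may assume that $\mathcal M_k$ converges locally uniformly on $\mathbb C^p$ to an entire function $\mathcal M$, with $\mathcal M\ge1$ on $\mathbb R^p$.

At $\delta_k^*+h$, the posterior mean of $\theta_1-x_1$ is $\eta_k+\nabla\log\mathcal M_k(h)-h$, and its covariance is $\nabla^2\log\mathcal M_k(h)$. Lemma 2.3 gives
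$$\eta_k+\nabla\log\mathcal M(h)-h-\psi(\delta_k^*+h)\to0$$
for almost every $h$. Since $\psi$ is Lipschitz, the convergence is locally uniform.

Taking $h=0$ gives $\eta_k-\psi(\delta_k^*)\to0$. Convexity of $A$ gives $\eta_k\cdot\psi(\delta_k^*)\le0$, so $\eta_k\to0$. Thus $\psi(\delta_{0,k}+h)$ converges locally uniformly to the real analytic function $\nabla\log\mathcal M(h)-h$. By thickness, this limit vanishes on a ball, and hence everywhere. But $|\psi(\delta_{0,k}+h)|=\lambda$ when $h$ is an outer unit normal at $\delta_{0,k}$. This contradiction proves (3.2).

Let $\bar m(\delta)$ and $\bar r(\delta)$ be the integrals of $m(\delta)$ and $m(\delta)\operatorname{reg}(\delta)$ over $x_2$. Then
$$\bar m(\delta)=\int\phi_{1/\lambda}(\delta-\tau)\,d\pi,\qquad \int\bar r=\mathcal R(\pi).$$
For $\delta\notin A$, put $\delta_0=\Pi_A\delta$. Every $\tau\in A$ satisfies $|\delta-\tau|^2\ge|\delta-\delta_0|^2+|\delta_0-\tau|^2$. Together with (3.2), integrated over $x_2$, this gives
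$$|\psi(\delta)|\,\bar m(\delta)\le Ce^{-\lambda|\delta-\delta_0|^2/4}\,\bar m(\delta_0)\le C\int e^{-\lambda|\delta-\delta'|^2/8}\,\bar r(\delta')\,d\delta'.$$
Integration over $\delta\notin A$ completes the proof. ∎

### 3.2 A Hardy inequality

We first construct shrinkage directions for which the expression in Stein's (1981) risk formula is sufficiently negative.

**Lemma 3.1.** Let $A$ be non-exceptional. There are constants $H_1>1$ and $C$ with the following property. For every large $L$, there exist a smooth $g:\mathbb R^p\to\mathbb R^p$ and a $1$-Lipschitz function $\varrho$ such that
$$L\le\varrho(\delta)\le|\delta|+CL,\qquad|\nabla^ig|\le C\varrho^{-1-i}\quad(i=0,1,2),$$
and
$$2\operatorname{div}g+|g|^2\le-4H_1\varrho^{-2}\quad\text{on }A.$$

**Proof.** After a rotation, one of four cases holds:

**(I)** $p\ge5$, and we set $K=\mathbb R^p$;

**(II)** $p\in\{3,4\}$, and $A$ lies in a translate of $K=\{\delta_p\ge0\}$;

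**(III)** $p=2$, and $A$ lies in a translate of a wedge $K=\{|\vartheta|\le\vartheta_0\}$, where $\vartheta$ is the angle from the unit vector $e_2$ and $\vartheta_0$ is less than a right angle;

**(IV)** $p\le2$, and the coordinate $\delta_p$ is bounded on $A$.

Indeed, a planar convex set with two non-parallel supporting lines falls under (III). Any other is the plane, a half-plane, a strip or a line.

In case (IV), take $\varrho=L$ and $g=-3L^{-1}\sin(\delta_p/L)\,e_p$. For large $L$, we have $2\operatorname{div}g+|g|^2\le-5/L^2$ on $A$.

In the other cases, it suffices to find $g_1$ that works on $K$ with $\varrho=1+|\delta|$. If $A\subset\delta_A+K$, we then take
$$g(\delta)=L^{-1}g_1\big((\delta-\delta_A)/L\big),\qquad\varrho(\delta)=L+|\delta-\delta_A|.$$

In case (I), take $g_1=-(p-2)\delta/(1+|\delta|^2)$. Then $2\operatorname{div}g_1+|g_1|^2\le-(p-2)^2/(1+|\delta|^2)$, so $H_1=9/4$ works.

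In case (II), put $r=|\delta|$, $s=\delta_p/r$ and $u=r^{1-p/2}(s+\frac14)^{1/2}$. For $0\le s\le1$,
$$-\frac{r^2\Delta u}{u}=\frac{(p-2)^2}4+\frac{(p-1)s}{2(s+\frac14)}+\frac{1-s^2}{4(s+\frac14)^2}\ \ge\ 1+\frac{\frac{13}{16}-\frac s2}{4(s+\frac14)^2}\ \ge\ \frac{21}{20}=:H_1 .$$

In case (III), put $u=\cos(\sqrt{H_1}\,\vartheta)$, with $H_1>1$ so close to $1$ that $u>0$ on $K\setminus\{0\}$. Then $-r^2\Delta u/u=H_1$.

In both (II) and (III), $u$ is smooth, positive and homogeneous on a slightly wider closed cone with its vertex removed. Choose a smooth cutoff $\chi$ supported in that set, homogeneous of degree zero for $r\ge1$, and equal to one near $K\cap\{r\ge1\}$. Put
$$g_1(\delta)=(2\chi\nabla\log u)(\delta+e_p).$$
Homogeneity gives the derivative bounds. For $\delta\in K$, we have $\delta+e_p\in K\cap\{r\ge1\}$, so
$$2\operatorname{div}g_1+|g_1|^2=4(\Delta u/u)(\delta+e_p)\le-4H_1/(1+|\delta|)^2.\qquad∎$$

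**Proposition 3.2.** Let $A$ be non-exceptional. There are $H>1$ and $b\ge1$ such that, with $\omega(\theta)=b^2+|\tau|^2$,
$$\mathcal R(\pi)\ge\kappa H\int\omega^{-1}\,d\pi$$
for every finite non-zero measure $\pi$ on $\Theta$.

**Proof.** Take $g$ and $\varrho$ from Lemma 3.1. Since $\varrho(\tau)/\varrho(\tau+h)\le1+|h|$,
$$g(T)=g(\tau)+\nabla g(\tau)(T-\tau)+O\big(\varrho(\tau)^{-3}(1+|T-\tau|)^5\big).$$
Taylor's formula for $\ell$ and (2.3) give, for $\theta\in\Theta$,
$$\mathbb E_\theta\{\ell(Z+g(T))-\ell(Z)\}=\frac\kappa4\big(2\operatorname{div}g+|g|^2\big)(\tau)+O(\varrho(\tau)^{-3})\le-\frac{\kappa(H_1-C/L)}{\varrho(\tau)^2}.$$
The constants here do not depend on $L$. As $\nabla^2\ell$ is bounded,
$$|\ell(Z+\psi+g)-\ell(Z+\psi)-\ell(Z+g)+\ell(Z)|\le C|\psi||g|\le C|\psi|/L .$$
Apply (3.1) to $\hat q=N_p(X_1+\psi(T)+g(T),vI)$ and use Proposition 3.1. This yields
$$(1+C/L)\,\mathcal R(\pi)\ge\kappa(H_1-C/L)\int\varrho(\tau)^{-2}\,d\pi .$$
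Fix $L$ so that $(H_1-C/L)/(1+C/L)>1$. For any $\epsilon>0$, we have $\varrho^2\le(1+\epsilon)\omega$ once $b$ is large. A small $\epsilon$ gives the result. ∎

### 3.3 The cost of reweighting a prior

Comparing the Bayes rules of a prior and of a reweighted prior is a standard device in admissibility proofs (Brown and Hwang, 1982). Here we need the exact constant, so that it can be compared with $\kappa H$.

**Proposition 3.3.** Let $A$ be non-exceptional and let $\omega$ be as above. Let $\pi_k$ be probability measures on $\Theta$ with $\int\omega\,d\pi_k<\infty$ and $\mathcal R(\pi_k)\to0$. Then
$$\limsup_k\int\omega(\theta)\,\{R(\theta,\hat q_{\pi_k})-R(\theta,\hat q_{\omega\pi_k})\}\,d\pi_k\le\kappa .$$

**Proof.** We work under the joint law of $\theta\sim\pi_k$ and $X$. The vector $U=(U_1,U_2)=\theta-X$ has a normal law that does not depend on $k$. Let $Q_X$ be its posterior law.

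Fix $c>0$ with $\mathbb Ee^{c|U|^2}<\infty$. Let $\mathcal Q_B$ be the set of laws $Q$ with $\int e^{c|u|^2}dQ\le B$. This set is weakly compact, and moments and moment generating functions are continuous on it. By Markov's inequality, $\mathbb P(Q_X\notin\mathcal Q_B)\le C/B$ for all $k$.

*Step 1: the posteriors become flat.* Call $Q$ *flat* if, under $Q$, $U_1$ is $N_p(0,I)$ and is independent of $U_2$. This is equivalent to the vanishing, for all $h=(h_1,h_2)$, of
$$\Phi_h(Q)=\int e^{h\cdot u}\,dQ-e^{|h_1|^2/2}\int e^{h_2\cdot u_2}\,dQ .$$

The posterior covariances are bounded in probability, and $\mathbb E\operatorname{reg}_{\pi_k}(X)\to0$. By Lemma 2.3, $\mathbb E(U_1|X)-\psi(T)\to0$ in probability. By Proposition 3.1, $\mathbb E|\psi(T)|\to0$. Uniform integrability then gives
$$\int|\nabla_{x_1}m_1|\,dx=\mathbb E\,|\mathbb E(U_1|X)|\to0 .$$
For a constant $C_h$,
$$\Phi_h(Q_x)=C_h\,\frac{m_1(x_1+h_1,x_2+\sigma_2^2h_2)-m_1(x_1,x_2+\sigma_2^2h_2)}{m_1(x)}.$$
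Hence $\mathbb E|\Phi_h(Q_X)|\le C_h|h_1|\int|\nabla_{x_1}m_1|\to0$.

Now let $S$ be a non-negative functional with three properties: it is continuous on each $\mathcal Q_B$, it equals $\kappa$ at flat laws, and $S(Q)\le C\int(1+|u|)^4dQ$. The compact set $\{Q\in\mathcal Q_B:S(Q)\ge\kappa+\epsilon\}$ is covered by finitely many open sets $\{|\Phi_h|>\epsilon'\}$ with $\epsilon'>0$. Therefore $\mathbb P(S(Q_X)\ge\kappa+\epsilon)\to0$. By uniform integrability,
$$\limsup_k\mathbb E\,S(Q_X)\le\kappa.\tag{3.3}$$

*Step 2: reduction to a posterior bound.* Let $P$ be the posterior of $\theta$ at $x$, and let $P^\omega\propto\omega P$. The integral in the statement equals $\mathbb E\,\Gamma(X)$, where
$$\Gamma(x)=\int\omega\,\{\mathcal D(q_{\theta_1},q_P)-\mathcal D(q_{\theta_1},q_{P^\omega})\}\,dP .$$
Put $\bar\tau=\mathbb E_P\tau$, $\xi=\tau-\bar\tau$ and $\omega_0=b^2+|\bar\tau|^2$. Then $\omega=\omega_0+2\bar\tau\cdot\xi+|\xi|^2$, and $\xi$ is $U_1-U_2$ centred at its posterior mean. In Step 3 we show that
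$$\Gamma(x)\le S(Q_x)+C\omega_0^{-1/2}\,\mathbb E_P(1+|U|)^C\tag{3.4}$$
for a functional $S$ with the three properties.

This suffices. By Proposition 3.2, $\mathbb E\,\omega^{-1}\to0$, so $|\tau|\to\infty$ in probability. As $\mathbb E|\xi|^2$ is bounded, $\omega_0\to\infty$ in probability too. Since $\omega_0\ge1$, the Cauchy–Schwarz inequality shows that the last term of (3.4) has expectation tending to zero. Now apply (3.3).

*Step 3: proof of (3.4).* If $\beta=0$, then
$$\Gamma=\frac{|\operatorname{Cov}_P(\theta_1,\omega)|^2}{2v\,\mathbb E_P\omega}\le\frac{|2\operatorname{Cov}_P(\theta_1,\xi)\,\bar\tau+\operatorname{Cov}_P(\theta_1,|\xi|^2)|^2}{2v\,\omega_0}.$$
So (3.4) holds with $S=(2/v)\|\operatorname{Cov}_P(\theta_1,\xi)\|^2$, in operator norm. At flat laws this equals $2/v=\kappa$, and the other two properties are clear.

Let $\beta>0$. Write $[\,\cdot\,]_y$ for expectation under $q_{\theta_1}^\beta(y)\,dP/f_P(y)$. For $V\ge0$, Hölder's inequality gives
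$$a_P\int q_P(y)\,[V]_y\,dy=\int V\Big(\int q_{\theta_1}^\beta q_P^{1-\beta}\,dy\Big)dP\le\mathbb E_PV.\tag{3.5}$$
For $\beta<1$, the definition of $q_P$ gives
$$\Gamma=\frac{a_P}{\beta(1-\beta)}\Big\{\Big(\int q_P\,[\omega]_y^n\,dy\Big)^\beta-\int q_P\,[\omega]_y\,dy\Big\}.$$
For $\beta=1$, it gives $\Gamma=\int q_P\,[\omega]_y\log([\omega]_y/\mathbb E_P\omega)\,dy$.

Write $[\omega]_y=\omega_0(1+\varepsilon(y))$. Use $s^\beta\le1+\beta(s-1)$ in the first case and $s\log s\ge s-1$ in the second. We obtain
$$\Gamma\le a_P\,\omega_0\int q_P\,\Upsilon(\varepsilon)\,dy,\qquad\Upsilon(\varepsilon)=\begin{cases}\dfrac{(1+\varepsilon)^n-1-n\varepsilon}{1-\beta},&\beta<1,\\[2mm](1+\varepsilon)\log(1+\varepsilon)-\varepsilon,&\beta=1.\end{cases}$$
For all $\varepsilon\ge-1$,
$$\Upsilon(\varepsilon)\le\tfrac12n^2\varepsilon^2+C(|\varepsilon|^3+|\varepsilon|^{n+3}).\tag{3.6}$$
Moreover,
$$\omega_0^{1/2}\varepsilon=2\omega_0^{-1/2}\,\bar\tau\cdot[\xi]_y+\omega_0^{-1/2}\,[\,|\xi|^2]_y,\qquad|\bar\tau|\le\omega_0^{1/2}.$$
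Jensen's inequality and (3.5) now give (3.4), with
$$S=2n^2\,\Big\|a_P\int q_P(y)\,[\xi]_y[\xi]_y'\,dy\Big\|\le2n^2\,\mathbb E_P|\xi|^2 .$$

By translation equivariance, $S$ depends only on $Q_x$, so take $x=0$. On $\mathcal Q_B$, the number $a_P$ is bounded below, so $q_P$ is uniformly bounded. The integrand $a_Pq_P[\xi]_y[\xi]_y'$ is continuous in $Q$, and its norm is at most
$$q_P^{1-\beta}(y)\int|\xi|^2q_{\theta_1}^\beta(y)\,dP\le C_Be^{-c'|y|^2}.$$
Hence $S$ is continuous on $\mathcal Q_B$. At a flat law, (2.2) gives $a_P=a_0$, $q_P=\hat q_{mre}$ and $[\xi]_y=(1-\gamma)y$. There $S=2n^2a_0t=\kappa$. ∎

## 4. Bayesian dominance results

### 4.1 Non-exceptional constraints

**Theorem 4.1.** Let $A$ be non-exceptional and let $\alpha\in[-1,1]$. Let $\hat q_0$ be $\hat q_{mre}$, or be $\hat q^{\,*}_{mle}$ with $A$ thick. Let $\mathcal C$ be the class of procedures whose risk is at most that of $\hat q_0$ everywhere on $\Theta$.

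**(a)** Let $\nu$ be any probability measure on $\Theta$ with $\int|\tau|^2d\nu<\infty$. There is a finite measure $\mu$ on $\Theta$ such that $\hat q_{\nu+\mu}$ dominates $\hat q_0$ and has the smallest $\nu$-Bayes risk in $\mathcal C$.

**(b)** Let $\hat q_1\in\mathcal C$, and let $B\subset\Theta$ be non-empty and compact. There is a proper prior on $\Theta$ whose Bayes predictive density dominates $\hat q_0$ on $\Theta$ and has risk at most that of $\hat q_1$ on $B$.

**Proof.** **(a)** Let $\Theta_k=\{\theta\in\Theta:|\theta|\le k\}$. Choose a finite measure $\mu_k$ on $\Theta_k$ that minimizes
$$\mathcal R(\nu+\mu)+|\mu|/k.\tag{4.1}$$
A minimizer exists for two reasons. The penalty bounds $|\mu|$, since $\mathcal R\ge0$. Also $\mathcal R(\nu+\mu)=\sup_{\pi'}\int D_{\pi'}\,d(\nu+\mu)$ is weakly lower semicontinuous in $\mu$. Put $\pi_k=\nu+\mu_k$.

Let $\eta$ be a compactly supported signed measure on $\Theta$ with $\pi_k+\epsilon\eta\ge0$ for small $\epsilon>0$. By (3.1) and Lemma 2.2(b),
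$$\mathcal R(\pi_k+\epsilon\eta)\le\mathcal R(\pi_k)+\epsilon\int D_{\pi_k+\epsilon\eta}\,d\eta=\mathcal R(\pi_k)+\epsilon\int D_{\pi_k}\,d\eta+o(\epsilon).\tag{4.2}$$
Take $\eta$ to be a point mass in $\Theta_k$, and then take $\eta=-\mu_k$. Minimality in (4.1) gives
$$D_{\pi_k}\ge-1/k\ \text{ on }\Theta_k,\qquad D_{\pi_k}=-1/k\quad\mu_k\text{-a.e.}\tag{4.3}$$
In particular,
$$\mathcal R(\pi_k)\le R_0,\qquad\int\omega D_{\pi_k}\,d\pi_k\le R_0\int\omega\,d\nu .$$

We claim that the masses $|\pi_k|$ are bounded. Suppose that $|\pi_k|\to\infty$ along a subsequence. Then $\mathcal R(\pi_k/|\pi_k|)\to0$. Apply Proposition 3.2 to the finite measure $\omega\pi_k$, and Proposition 3.3 to $\pi_k/|\pi_k|$:
$$\begin{aligned}\kappa H|\pi_k|\le\mathcal R(\omega\pi_k)&=\int\omega D_{\pi_k}\,d\pi_k+\int\omega\,\{R(\theta,\hat q_{\pi_k})-R(\theta,\hat q_{\omega\pi_k})\}\,d\pi_k\\&\le R_0\int\omega\,d\nu+(\kappa+o(1))\,|\pi_k| .\end{aligned}$$
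This is impossible because $H>1$.

Along a subsequence, $\mu_k$ therefore converges vaguely to a finite measure $\mu$ on $\Theta$. Put $\pi=\nu+\mu$. By (4.3) and Lemma 2.2(b), $D_\pi\ge0$ on $\Theta$. By Proposition 3.2, $\int D_\pi\,d\pi>0$. So $\hat q_\pi$ dominates $\hat q_0$.

Finally, let $\hat q\in\mathcal C$. By (4.3), $R(\cdot,\hat q)\le R(\cdot,\hat q_{\pi_k})$ holds $\mu_k$-almost everywhere. Since $\hat q_{\pi_k}$ is Bayes for $\nu+\mu_k$,
$$\int R(\theta,\hat q_{\pi_k})\,d\nu\le\int R(\theta,\hat q)\,d\nu .$$
Fatou's lemma gives the same inequality for $\hat q_\pi$.

**(b)** Put $D^1=R(\cdot,\hat q_0)-R(\cdot,\hat q_1)$. On $\Theta$ this function takes values in $[0,R_0]$, and it is upper semicontinuous by Fatou's lemma. Minimize
$$\mathcal R(\nu+\mu)+|\mu|/k-\int D^1\,d\nu$$
jointly over probability measures $\nu$ on $B$ and finite measures $\mu$ on $\Theta_k$. Let $\pi_k=\nu_k+\mu_k$ be a minimizer.

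Then (4.3) holds again. The minimum therefore equals $\int(D_{\pi_k}-D^1)\,d\nu_k$, and it is non-negative by (3.1). Apply (4.2) with $\eta$ equal to the point mass at $\theta\in B$ minus $\nu_k$. This gives
$$D_{\pi_k}(\theta)-D^1(\theta)\ge\int(D_{\pi_k}-D^1)\,d\nu_k\ge0 .$$
The integrals $\int\omega\,d\nu_k$ are bounded, so the argument in (a) bounds $|\pi_k|$. Any vague limit point of $\pi_k$ is non-zero and, once normalized, is the required prior. ∎

**Remark 4.1.** In part (a), (4.3) and locally uniform convergence give $D_\pi=0$ on the support of $\mu$. For any finite $\pi'\ge\nu$ on $\Theta$, it follows that
$$\mathcal R(\pi')\ge\int D_\pi\,d\pi'\ge\int D_\pi\,d\nu=\mathcal R(\pi).$$
The dominating prior thus solves a convex program: minimize the Bayes regret of the benchmark over all measures above $\nu$.

### 4.2 Exceptional constraints

**Theorem 4.2.** Let $A$ be exceptional and let $\alpha\in[-1,1]$. No probability measure $\pi$, whether or not it is carried by $\Theta$, satisfies $R(\theta,\hat q_\pi)\le R_0$ for all $\theta\in\Theta$.

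**Proof.** After a translation and a rotation, $A$ is $\mathbb R^p$ or $\{w:w_p\ge0\}$. Suppose that such a $\pi$ exists. We use only the parameter values $\theta=(w,0)$ with $w\in A$. The case $0<\beta<1$ is proved in the Appendix, so let $\beta\in\{0,1\}$.

Define
$$h_s(w)=\mathbb E\log m_s(w+\sqrt sZ,X_2),$$
$$B_s(w)=\mathbb E\,\big(2\Delta_w\log m_s+|\nabla_w\log m_s|^2\big)(w+\sqrt sZ,X_2).$$
Lemma 2.2(a) justifies differentiating under the expectation, and Jensen's inequality gives $B_s\ge2\Delta h_s+|\nabla h_s|^2$.

For $\beta=0$, Stein's identity gives $R(\theta,\hat q_\pi)-R_0=B_1(w)/2v$, and we put $h=h_1$. For $\beta=1$, Lemma 2.1 and the heat equation give, as in George, Liang and Xu (2006),
$$R(\theta,\hat q_\pi)-R_0=h_1(w)-h_\gamma(w)=\tfrac12\int_\gamma^1B_s(w)\,ds .$$
In this case we let $h$ be the average of $h_s$ over $s\in[\gamma,1]$.

In both cases $2\Delta h+|\nabla h|^2\le0$ on $A$. So $u=e^{h/2}$ is positive, continuous and superharmonic on $A$. Since $\int m_s(w,x_2)\,dw\le C$, Jensen's inequality also gives $\int u^2<\infty$.

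These properties are incompatible. On $\mathbb R$ and $\mathbb R^2$, the function $u$ is constant. On a half-line, it is concave and positive, hence non-decreasing. In the remaining cases the minimum principle gives, for $|w|\ge1$,
$$u(w)\ge c|w|^{2-p}\ \text{ on }\mathbb R^3\text{ and }\mathbb R^4,\qquad u(w)\ge c\,w_2/|w|^2\ \text{ on the half-plane.}$$
None of these lower bounds is square integrable. ∎

**Theorem 4.3.** Consider model (1.1) or the one-sample model, with any non-empty closed convex $A$, any $\alpha\in[-1,1]$ and any variances. The following are equivalent:

**(i)** $A$ is not exceptional;

**(ii)** the Bayes predictive density of some proper prior on $\Theta$ dominates $\hat q_{mre}$.

If $A$ is thick, they are also equivalent to:

**(iii)** the Bayes predictive density of some proper prior on $\Theta$ dominates $\hat q^{\,*}_{mle}$.

**Proof.** Theorem 4.1 shows that (i) implies (ii), and that it implies (iii) for thick $A$. Remark 2.1 shows that (iii) implies (ii). Theorem 4.2 shows that (ii) implies (i). ∎

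## 5. Examples and further comments

**Example 5.1** (Order restricted point estimation). Let $X\sim N_p(\theta,I)$, with squared error loss and $\theta$ in a closed convex cone $A$ with non-empty interior. The least squares estimator $\Pi_AX$ is dominated by the posterior mean of a proper prior exactly when $A$ is not exceptional. This means:

**(a)** $p\ge3$ for the simple order $\theta_1\le\dots\le\theta_p$ and for the tree order;

**(b)** $p\ge2$ for the non-negative orthant;

**(c)** an opening of less than $180^\circ$ for a planar wedge.

**Example 5.2** (Two populations). In model (1.1), consider the constraints $|\theta_{1,i}-\theta_{2,i}|\le m_i$ for all $i$, or $|\theta_1-\theta_2|\le m$, with positive bounds of any size. Both benchmarks have proper Bayes improvements for every $p$ and $\alpha$. For the coordinatewise order $\theta_1\ge\theta_2$, the same holds if and only if $p\ge2$. When $p=1$, no proper prior can replace the improper one in the dominance theorem of Marchand and Sadeghkhani (2017).

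**Example 5.3** (No constraint). For $A=\mathbb R^p$, proper Bayes minimax predictive densities exist exactly when $p\ge5$, whatever $\alpha$ and $\sigma_1^2/\sigma_Y^2$ may be. In that range, Theorem 4.1(a) allows any prior with finite variance, such as a mixture centred at several targets, to be a component of a proper prior with a minimax Bayes rule. For squared error loss, Bhagwat, Strawderman and George (2026) give explicit multiple-target priors of a special form.

**Remark 5.1** (Minimaxity). If $A$ contains arbitrarily large balls, the minimax risk is still $R_0$, by the usual translation argument (e.g., Marchand and Strawderman, 2012). This covers all convex cones with non-empty interior. For such $A$, Theorem 4.3 says exactly when proper Bayes minimax procedures exist. By Theorem 4.1(b), outside the exceptional cases, they can match any given minimax procedure on any given compact set.

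**Remark 5.2** (Origin of the thresholds). Consider Hardy's inequality
$$\int|\nabla u|^2\ge H\int u^2/|w|^2$$
for functions vanishing on the boundary of a cone and near its vertex. The best constant is $(p-2)^2/4$ for $\mathbb R^p$ and $p^2/4$ for a half-space. It exceeds one for every planar wedge narrower than a half-plane. The exceptional sets are those for which this constant is at most one. Dirichlet boundary conditions also govern second-order minimax theory for bounded means (Levit, 1980; Bickel, 1981).

## 6. Concluding remarks

For convex additional information, the existence of a proper Bayes improvement on the equivariant procedure depends only on the shape of the constraint. It does not depend on the divergence, the variances, or the presence of the second population. For thick constraints, the variance expanded mle can be improved in exactly the same cases.

The priors obtained here solve a convex program and may depend on $\alpha$ and the variances. We have not found closed forms for them. Unknown variances are not covered, and neither is the mle benchmark for sets that are not thick.

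## Appendix

### Proof of Theorem 4.2 for $0<\beta<1$

Put $j=0$ if $A=\mathbb R^p$, and $j=1$ if $A=\{w_p\ge0\}$. Then $p^*:=p+2j\le4$. Write $\langle w\rangle=(1+|w|^2)^{1/2}$ and $N=N_\gamma$. Expectations are over $X_2\sim N_p(0,\sigma_2^2I)$, and constants may now depend on $\pi$. By Lemma 2.1, we are assuming that $F(w,0)\ge1$ for all $w\in A$. Recall that $\int G\phi_t\,dz=1$.

*Step 1: a growth bound.* We show that
$$N(w,x_2)\le C(\langle w\rangle^{2/3}+|x_2|)\qquad(w\in A).\tag{A.1}$$
Fix $w\in A$, and let $E_K$ be the region $|x_1-w|+|z|+|X_2|>K$. By Hölder's inequality, its contribution to $F(w,0)$ is at most
$$\mathbb E\int\Big\{\int\phi_\gamma^n(x_1+z-w)\,1_{E_K}\,\phi_t(z)\,dz\Big\}^\beta dx_1 .$$
This bound does not depend on $w$, and it is below $1/2$ for large $K$. Hence $G^{1-\beta}\ge1/2$ at some point $(z,x)$ outside $E_K$. With $w^*=x_1+z$, this gives $M(x)\le Cm_\gamma(w^*,x_2)$.

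Let $\eta=\nabla_w\log m_\gamma(w^*,x_2)$. The function $\log m_\gamma(w,x_2)+|w|^2/2\gamma$ is convex in $w$, so
$$\log m_\gamma(w^*+h,x_2)\ge\log m_\gamma(w^*,x_2)+\eta\cdot h-|h|^2/2\gamma .$$
Insert this in the definition of $M$, and integrate over $|h-\eta/|\eta||\le1/2$. We get $M(x)\ge c\,e^{|\eta|/2}m_\gamma(w^*,x_2)$, so $|\eta|\le C$. Consequently,
$$N^2(w^*+h,x_2)\le N^2(w^*,x_2)+C(1+|h|^2).$$
Since $N$ is Lipschitz, for all $w\in A$ and all $h$,
$$N(w+h,0)\le C+\{N^2(w,0)+C|h|^2\}^{1/2}.$$
Iterate this along the segment from $0$ to $w$, in $i$ equal steps. This gives
$$N(w,0)\le N(0,0)+Ci+C|w|/\sqrt i.$$
Taking $i=\lceil\langle w\rangle^{2/3}\rceil$ and using the Lipschitz property proves (A.1).

The function $M$ is bounded, and Jensen's inequality gives $\log M\ge-CN^2$. Thus $|\log M|\le CN^2$ and $G\le e^{CN^2}$. Splitting the integral at a large multiple of $N$ gives
$$\int|z|^iG\,\phi_t\,dz\le C_iN^i.\tag{A.2}$$
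Differentiating $M^n$ gives
$$\int z\,G\,\phi_t\,dz=tn\,\nabla_w\log M.\tag{A.3}$$
Put $\mathcal L(w)=\mathbb E\log M(w,X_2)$. On $A$, these bounds give $|\mathcal L|\le C\langle w\rangle^{4/3}$ and $|\nabla\mathcal L|\le C\langle w\rangle^{2/3}$.

Minkowski's inequality gives $M(w,x_2)\le C\int e^{-c|w-\theta_1|^2}d\pi$. Since $\pi$ is proper,
$$\int e^{\mathcal L(w)}\,dw<\infty.\tag{A.4}$$

*Step 2: an integrated risk inequality.* Let $J=1$ if $j=0$, and $J(w)=(w_p)_+^2$ if $j=1$. For $L\ge2$, define
$$\chi=\frac1{1+|w/L|^6},\qquad\rho=J\chi\,\langle w\rangle^{2-p^*},\qquad\zeta=-\frac{2w}{\langle w\rangle^2}.$$
We show that, with $C$ independent of $L$,
$$2\int_A\rho\,\zeta\cdot\nabla\mathcal L\,dw\le\int_A\rho\,|\nabla\log\rho+\zeta|^2\,dw+C.\tag{A.5}$$

Let $\bar\rho=\rho*\phi_\gamma$. Integrating $F(\cdot,0)-1\ge0$ against $\rho$ gives
$$0\le\int\mathbb E\,I(w,X_2)\,dw,\qquad I=\int\phi_t(z)\,\bar\rho(w+z)\,(G^{1-\beta}-1)\,dz.\tag{A.6}$$

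Put $d=\langle w\rangle$ if $j=0$, and $d=w_p$ if $j=1$. Suppose first that $d\ge1$. Then $|\nabla\log\rho|+|\zeta|\le C/d$. Expand each of the three factors of $\rho$ to first order, using $|(1+s)_+^2-1-2s|\le s^2$ for $J$. Uniformly in $L$,
$$\varphi:=\frac{\bar\rho(w+z)}{\rho(w)}=1+z\cdot\nabla\log\rho+O(d^{-2}\langle z\rangle^C).$$
Define also
$$\varphi_0:=\max(1-\zeta\cdot z,\tfrac12)=1-\zeta\cdot z+(\zeta\cdot z-\tfrac12)_+ .$$
The last term is $O(d^{-2}|z|^2)$.

The weighted arithmetic-geometric mean inequality gives $\varphi G^{1-\beta}\le(1-\beta)\varphi_0G+\beta\varphi^n\varphi_0^{1-n}$. Equivalently,
$$\varphi\,(G^{1-\beta}-1)\le(1-\beta)\varphi_0(G-1)+\beta(1-\beta)\,\varphi_0\,\Upsilon(\varphi/\varphi_0-1).$$
By (3.6), the second term on the right is at most
$$\tfrac{n-1}2\,\{z\cdot(\nabla\log\rho+\zeta)\}^2+Cd^{-3}\langle z\rangle^C .$$
For the first term, use $(s-\frac12)_+\le|2s|^9$ together with (A.2) and (A.3):
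$$\int\varphi_0(G-1)\,\phi_t\,dz\le-tn\,\zeta\cdot\nabla_w\log M+C\langle w\rangle^{-9}N^9 .$$
By (A.1), $\mathbb EN^9\le C\langle w\rangle^6$. Hence, for $d\ge1$,
$$\mathbb E\,I\le(n-1)t\,\rho\,\Big\{\tfrac12|\nabla\log\rho+\zeta|^2-\zeta\cdot\nabla\mathcal L\Big\}+C\rho\,d^{-3}.$$
The function $\rho d^{-3}$ is at most $\langle w\rangle^{-p-1}$ when $j=0$, and at most $w_p^{-1}\langle w\rangle^{-p}$ when $j=1$. Both bounds are integrable over $\{d\ge1\}$.

There remains the region $w_p<1$ when $j=1$. There Hölder's inequality gives
$$I\le\Big\{\int\phi_t(z)\,\bar\rho^{\,n}(w+z)\,dz\Big\}^\beta\le C\langle w\rangle^{-p}e^{-cw_p^2},$$
which is integrable. Also $\rho\,|\zeta\cdot\nabla\mathcal L|\le C\langle w\rangle^{-p}$ on the strip $0<w_p<1$, and this is integrable over the strip. Inserting these bounds in (A.6) proves (A.5).

*Step 3: the two sides of (A.5) as $L\to\infty$.* Let $s_0$ be the integral of $J$ over the unit sphere. With $r=|w|$,
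$$\nabla\log\rho+\zeta=\frac{2j}{w_p}e_p-a(r)\,w,\qquad a(r)=\frac{p^*}{\langle r\rangle^2}+\frac{6(1-\chi)}{r^2}.$$
When $j=1$, the upper half-sphere has measure $ps_0$. The integral on the right of (A.5) is therefore
$$s_0\int_0^\infty r^{p^*-1}\langle r\rangle^{2-p^*}\chi\,\Big\{\frac{4jp}{r^2}-4ja+a^2r^2\Big\}dr=s_0\{(p^*)^2-8j\}\log L+O(1).$$
Since $(p^*)^2-8j-4p=p^*(p^*-4)\le0$,
$$\text{the right side of (A.5) is at most }4ps_0\log L+C.\tag{A.7}$$

For the left side, write $\operatorname{div}(\rho\zeta)=f_+-f_-$, where
$$f_+=12J\chi(1-\chi)\langle w\rangle^{-p^*},\qquad f_-=2p^*J\chi\,\langle w\rangle^{-p^*-2}.$$
By the divergence theorem, $f_+$ and $f_-$ have the same integral $\Lambda$. Since $\int_0^\infty r^{p^*-1}\langle r\rangle^{-p^*-2}dr=1/p^*$ and $1-\chi\le r/L$, we have $\Lambda=2s_0+O(1/L)$.

The field $\rho\zeta$ vanishes on $\partial A$ and is $O(r^{-p-5})$ for fixed $L$. Integration by parts therefore shows that the left side of (A.5) equals
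$$2\int\mathcal Lf_--2\int\mathcal Lf_+ .$$
The first integral is bounded uniformly in $L$, because $|\mathcal L|\le C\langle w\rangle^{4/3}$ on $A$.

For the second, note that $L^pf_+\le12\min(1,|w|/L)$. By (A.4) and dominated convergence,
$$\epsilon_L:=L^p\int f_+e^{\mathcal L}\to0 .$$
Jensen's inequality now gives
$$-2\int\mathcal Lf_+\ge2\Lambda\log\frac{\Lambda L^p}{\epsilon_L}=4ps_0\log L+2\Lambda\log\frac1{\epsilon_L}+O(1).$$
So the left side of (A.5) exceeds $4ps_0\log L$ by an amount that tends to infinity. This contradicts (A.7). ∎
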